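\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pa}{\partial_t^\alpha}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Rz}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\Ld}{L^2_{\rm div}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator*{\esup}{ess\,sup}

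\title{Partial Regularity for the Navier--Stokes Equations\\ with a Fractional Time Derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Caffarelli--Kohn--Nirenberg theorem for the three-dimensional Navier--Stokes equations with a Caputo--Marchaud time derivative of arbitrary order $\alpha\in(0,1)$. Every datum of finite energy admits a global suitable weak solution. The singular set of any such solution has vanishing $(\frac2\alpha-1)$-dimensional parabolic Hausdorff measure, which is the bound predicted by scaling, and each of its time slices has zero length. We first obtain local boundedness from the smallness of a weighted energy and of its nonlocal tail in time. We then show that the dissipation produced by the memory limits the flux of energy through spheres. This allows us to reach the orders $\alpha<\frac23$, for which the cubic terms are beyond the Sobolev exponent of the dissipation.

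\medskip
Mathematics Subject Classification (2020): 35Q30; 35R11; 35B65; 76D03.

Keywords: Time-fractional Navier--Stokes equations; Suitable weak solutions; Local boundedness; Partial regularity; Nonlocal tails.
\end{abstract}

\section{Introduction.}\label{s1}

The subject of this paper is the singular set of solutions to the time-fractional Navier--Stokes system
\begin{equation}\label{NS}
\begin{cases}
\pa u-\Delta u+\dv(u\otimes u)+\nabla p=0,\quad \dv u=0 &\text{in }(0,\infty)\times\R^3,\\
u=u_0&\text{in }(-\infty,0]\times\R^3.
\end{cases}
\end{equation}
The datum $u_0$ belongs to $\Ld$, the space of square integrable divergence-free fields on $\R^3$, and $\pa$ is the Marchaud derivative of order $\alpha\in(0,1)$,
\[
\pa u(t,x):=c_\alpha\int_{-\infty}^t\frac{u(t,x)-u(\tau,x)}{(t-\tau)^{1+\alpha}}\dd\tau,\qquad c_\alpha=\frac{\alpha}{\Gamma(1-\alpha)}.
\]
Since $u$ is frozen for negative times, $\pa u$ is also the Caputo derivative of $u$ with initial value $u_0$. Such derivatives describe transport with a power-law memory \cite{MK}, and they were applied to viscous flow in \cite{ES}.

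For the classical system, Leray \cite{Le} constructed global weak solutions and studied their singular times. Scheffer \cite{Sc} began the study of singular points in space-time. Caffarelli, Kohn and Nirenberg \cite{CKN} proved that the singular set of a suitable weak solution has zero one-dimensional parabolic Hausdorff measure. Other proofs were found by Lin \cite{Li}, using compactness, and by Vasseur \cite{Va}, using De Giorgi's method. The theory has since been extended to dissipation which is nonlocal in space, by Katz and Pavlovi\'c \cite{KP}, Tang and Yu \cite{TY}, and Colombo, De Lellis and Massaccesi \cite{CDM}.

Much less is known when the nonlocality is in time. Carvalho-Neto and Planas \cite{CP} constructed mild solutions of \eqref{NS}, which are global for small data; see \cite{An} for a recent theory in critical spaces with a different memory law. Weak solutions in bounded domains were studied by Zhou and Peng \cite{ZP}. The tools needed for such constructions were examined further in \cite{CF,LL,OC}. The recent preprint \cite{DO} treats the existence of weak solutions for derivatives of distributed order, and leaves their higher regularity open. To our knowledge, no $\eps$-regularity theorem and no bound for the singular set has been obtained for any $\alpha<1$.

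Scalar equations with memory are better understood. H\"older estimates for measurable coefficients are due to Zacher \cite{Za} and to Allen, Caffarelli and Vasseur \cite{ACV}. Ma, Xiong and Zhang \cite{MXZ} made the theory local in time. They measure the remote past by a scale-invariant tail, and prove a Caccioppoli inequality and an $L^\infty$--$L^1$ estimate in which the past enters only through this tail.

Our aim is to use this idea to prove the theorem of Caffarelli, Kohn and Nirenberg for \eqref{NS} in the whole range $0<\alpha<1$. The energy balance rests on the well-known identity for smooth functions
\begin{equation}\label{chain}
2u\cdot\pa u=\pa|u|^2+\D u,\qquad \D u(t,x):=c_\alpha\int_{-\infty}^t\frac{|u(t,x)-u(\tau,x)|^2}{(t-\tau)^{1+\alpha}}\dd\tau .
\end{equation}
The system is invariant under $u\mapsto ru(r^{2/\alpha}t,rx)$. Accordingly, for $z_0=(t_0,x_0)$ we write
\[
I_r(t_0):=(t_0-r^{2/\alpha},t_0),\qquad Q_r(z_0):=I_r(t_0)\times B_r(x_0),\qquad \sigma:=\frac2\alpha-1 .
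\]
The integral of the dissipation $\D u+2|\nabla u|^2$ over $Q_r$ scales like $r^\sigma$, so $\sigma$ is the expected bound for the dimension of the singular set.

There are two obstacles. First, the equation cannot be restarted at a positive time, so every local estimate involves the whole past. Second, an energy flux which is integrable in time no longer gives an energy which is bounded in time. The Sobolev exponent attached to the dissipation is only $\frac{6\alpha+4}{\alpha+2}$. For $\alpha<\frac23$ this is less than $3$, while the flux is cubic.

We deal with the past by means of the time tail of \cite{MXZ}, which in our scaling reads
\begin{equation}\label{tail}
\tail(y;t_0,r):=r^2\int_{-\infty}^{t_0-r^{2/\alpha}}\frac{|y(\tau)|}{(t_0-\tau)^{1+\alpha}}\dd\tau .
\end{equation}
We apply it to a weighted kinetic energy, whose weight also accounts for the nonlocality of the pressure:
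\begin{equation}\label{Phi}
\begin{split}
W(t;x_0,r)&:=\int_{\R^3}|u(t,x)|^2\phi_r(x-x_0)\dd x,\qquad \phi_r(x):=\frac{r}{r^2+|x|^2},\\
\Phi(z_0,r)&:=\fint_{I_r(t_0)}W(t;x_0,r)\dd t+\tail\big(W(\cdot\,;x_0,r);t_0,r\big).
\end{split}
\end{equation}

Before stating the results we fix the class of solutions. Below, $\Rz_i$ are the Riesz transforms, and $\pa$ acts on bounded functions of time by duality.

\begin{definition}\label{def}
Let $u_0\in\Ld$. A suitable weak solution of \eqref{NS} is a field $u$ with $u(t)=u_0$ for $t\le0$ and
\[
u\in L^\infty(-\infty,T;\Ld),\qquad \nabla u\in L^2((0,T)\times\R^3)\qquad\text{for all }T>0,
\]
which has the following properties. With $p=\sum_{i,j}\Rz_i\Rz_j(u_iu_j)$, the system \eqref{NS} holds in the sense of distributions in $(0,\infty)\times\R^3$. In the same set, $\D u$ is locally integrable and
\begin{equation}\label{LEI}
\pa|u|^2+\D u+2|\nabla u|^2\le\Delta|u|^2-\dv\big((|u|^2+2p)u\big)
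\end{equation}
in the sense of distributions. A point of $(0,\infty)\times\R^3$ is regular if $u$ is essentially bounded in a neighborhood of it. The remaining points form the singular set $S$.
\end{definition}

Our first result gives local boundedness from smallness at a single scale. Its hypothesis involves neither the pressure nor the gradient.

\begin{theorem}\label{T1}
Let $\alpha\in(0,1)$. There is $\eps_0=\eps_0(\alpha)>0$ such that, if $u$ is a suitable weak solution of \eqref{NS} and
\[
\Phi(z_0,r)<\eps_0\qquad\text{for some $r>0$ with }r^{2/\alpha}<t_0,
\]
then $z_0$ is a regular point.
\end{theorem}

Let $\mathcal H^s$ be the Euclidean Hausdorff measure, and let $\mathcal P^s$ be the Hausdorff measure of the metric $\max\{|t-t'|^{\alpha/2},|x-x'|\}$. The main result is the following.

\begin{theorem}\label{T2}
Let $\alpha\in(0,1)$ and $u_0\in\Ld$. Then \eqref{NS} has a suitable weak solution, and every suitable weak solution satisfies:
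\begin{itemize}
\item[\rm(i)] $\mathcal P^{\frac2\alpha-1}(S)=0$;
\item[\rm(ii)] $\mathcal H^1(\{x:(t,x)\in S\})=0$ for every $t>0$;
\item[\rm(iii)] the projection of $S$ on the time axis is $\mathcal H^{1-\frac\alpha2}$-null and is contained in $\big(0,C(\alpha)\|u_0\|_2^{4/\alpha}\big]$.
\end{itemize}
\end{theorem}

\begin{remark}
Putting $\alpha=1$ in (i) and (iii) gives the statements of \cite{CKN} and \cite{Le,Sc}, although our constants are not uniform as $\alpha\to1$. For $\alpha<1$, (ii) does not follow from (i). It implies, for example, that axisymmetric suitable weak solutions are regular off the axis. We do not claim that the exponents are attained. Nor do we claim smoothness at regular points: even the linear equation gains only two derivatives over its datum.
\end{remark}

\begin{remark}
The main new estimate is Lemma \ref{flux}. It bounds the energy in a cylinder $I_r\times B_R$ with constants independent of $R/r\ge1$. At times when a sphere carries little energy, the flux through it is estimated directly. The other times form a set of small $H^{\alpha/2}$-capacity, because of the term $\D u$, while the flux is bounded in $H^{-\alpha/2}$.

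Several other ingredients are borrowed. The weight $|x|^{-1}$ and the inequality \eqref{cubic} go back to \cite{CKN}, and the energy estimate with the weight $(1+|x|)^{-2}$ to Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FL}. Kang, Miura and Tsai \cite{KMT} obtained regularity for $\alpha=1$ by propagating small scaled energies forward in time. We also use Widman's hole filling \cite{Wi}, the compensated compactness estimate for the pressure \cite{CLMS}, and the gain of one dimension from Sobolev's inequality on spheres, as in Bella and Sch\"affner \cite{BS}.
\end{remark}

The paper is arranged as follows. Section \ref{s2} contains auxiliary results, the construction of solutions and a Caccioppoli inequality with a tail. Theorem \ref{T1} is proved in Section \ref{s3}. The flux estimate and Theorem \ref{T2} are proved in Section \ref{s4}.

\section{Preliminaries}\label{s2}

This section supplies the tools for both theorems. Unless we say otherwise, constants depend only on $\alpha$, and spatial integrals are taken over $\R^3$. We write $\jx=(1+|x|^2)^{1/2}$, $E_0=\|u_0\|_2^2$, and $g_\beta(t)=t^{\beta-1}/\Gamma(\beta)$ for $t>0$, so that $g_\alpha*g_{1-\alpha}=1$ on $(0,\infty)$. We also put
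\[
\omega_r(\tau):=r^2\max\{r^{2/\alpha},\tau\}^{-1-\alpha},\qquad\text{so that}\qquad
\Phi(z_0,r)=\int_{-\infty}^{t_0}\omega_r(t_0-t)W(t;x_0,r)\dd t
\]
and $\int_0^\infty\omega_r=1+\frac1\alpha$.

\subsection{Auxiliary results}

For $y\in L^\infty(-\infty,b)$ and $a<b$, splitting $y$ at the time $a$ gives, in the sense of distributions on $(a,b)$,
\begin{equation}\label{split}
\pa y=\pa\big(y\one_{\{t>a\}}\big)-\T_ay=\frac{\mathrm d}{\mathrm dt}\int_a^tg_{1-\alpha}(t-\tau)y(\tau)\dd\tau-\T_ay,
\end{equation}
where
\[
\T_ay(t):=c_\alpha\int_{-\infty}^a\frac{y(\tau)}{(t-\tau)^{1+\alpha}}\dd\tau,\qquad \T_a1(t)=g_{1-\alpha}(t-a).
\]
We begin with a form of the usual comparison principle; compare \cite{LL}.

\begin{lemma}\label{comp}
Let $0\le y\in L^\infty(-\infty,b)$, $F\in L^1(a,b)$, $m\ge0$, and let $\nu$ be a nonnegative Radon measure on $(a,b)$. Assume that $\pa y+\nu\le F$ and $\T_ay\le m\,\T_a1$ in $(a,b)$. Then for a.e. $t\in(a,b)$,
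\begin{equation}\label{comp1}
y(t)+\int_{(a,t)}g_\alpha(t-\tau)\dd\nu(\tau)\le m+\int_a^tg_\alpha(t-\tau)F(\tau)\dd\tau .
\end{equation}
\end{lemma}

\begin{proof}
Let $a=0$ and take convolutions over $(0,t)$. The function $k=1*(F+mg_{1-\alpha})-g_{1-\alpha}*y$ is continuous, $k(0)=0$, and $k'\ge\nu$ by \eqref{split}. Thus $k'$ is a nonnegative measure and $k=1*k'$. Convolving with $g_\alpha$ gives $1*g_\alpha*k'=1*(g_\alpha*F+m-y)$. Hence $g_\alpha*F+m-y=g_\alpha*k'\ge g_\alpha*\nu$ almost everywhere.
\end{proof}

The integral on the left of \eqref{comp1} is lower semicontinuous in $t$, by Fatou's lemma. If it is bounded by a constant for a.e. $t$, it therefore obeys the same bound for every $t\in(a,b]$. We use this without further comment.

The next lemma is our substitute for the $L^\infty$--$L^1$ estimate with tail of \cite{MXZ}. In part (b) it matters that the constant does not depend on $\|F\|_\infty$.

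\begin{lemma}\label{locbd}
Let $0\le y\in L^\infty(-\infty,0)$ and $h\in\{\frac14,\frac1{16}\}$. Assume that $\pa y+\nu\le F$ in $(-2h,0)$, where $\nu$ is a nonnegative Radon measure and $F\in L^1(-2h,0)$. Let $K,L\ge0$, $\delta>0$, and put
\[
\mathcal N=\int_{-1}^0y\dd t+\tail(y;0,1),\qquad
\mathcal A=\esup_{(-h,0)}y+\sup_{-h<t\le0}\int_{(-h,t)}g_\alpha(t-\tau)\dd\nu(\tau).
\]
\begin{itemize}
\item[\rm(a)] If $\int_JF\le L|J|^{1-\frac{3\alpha}4}$ for every interval $J\subset(-2h,0)$, then $\mathcal A\le C(\mathcal N+L)$.
\item[\rm(b)] There is $C_0=C_0(\alpha,K)$ with the following property. If $F$ is bounded, $F\le Ky+L$ a.e. on $\{y\le\delta\}$, and $C_0(\mathcal N+L)<\delta$, then $\mathcal A\le 2C_0(\mathcal N+L)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tilde y=y\one_{(-2,0)}$, so that $\|\tilde y\|_1\le C\mathcal N$. By the weak type $(1,1)$ maximal inequality there is $a\in(-2h,-h)$ such that $\int_{a-\ell}^a\tilde y\le C\mathcal N\ell$ for all $\ell>0$. For $t\in(a,0)$ the function $\tau\mapsto(t-\tau)^{-1-\alpha}$ increases on $(-\infty,a)$, so it is a superposition of indicators of intervals $(a-\ell,a)$. Hence $\T_a\tilde y\le C\mathcal N\,\T_a1$. The times $\tau<-2$ contribute at most $C\tail(y;0,1)$ to $\T_ay$, and $\T_a1\ge g_{1-\alpha}(1)$ on $(a,0)$. So \eqref{comp1} holds on $(a,0)$ with $m=C\mathcal N$.

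(a) For a.e. $t$, Fubini's theorem gives
\[
\int_a^tg_\alpha(t-\tau)F(\tau)\dd\tau=g_\alpha(t-a)\int_a^tF+\int_0^{t-a}|g_\alpha'(\ell)|\Big(\int_{t-\ell}^tF\Big)\dd\ell
\le CL+CL\int_0^1\ell^{\frac\alpha4-1}\dd\ell .
\]

(b) The function $Z(t)=m+\int_a^tg_\alpha(t-\tau)F_+(\tau)\dd\tau$ is continuous, $Z(a)=m$, and $Z$ dominates the left side of \eqref{comp1}. If $Z\le\delta$ on $[a,t_*]$, then on that interval
\[
Z(t)\le m+CL+K\int_a^tg_\alpha(t-\tau)Z(\tau)\dd\tau .
\]
Iteration yields $Z\le(m+CL)\sum_{n\ge0}K^n/\Gamma(1+n\alpha)\le C_0(\mathcal N+L)<\delta$ on $[a,t_*]$. By continuity this bound holds on all of $[a,0]$.
\end{proof}

For a function $f$ of time and a bounded open interval $J$, we set
\[
[f]^2=\int_\R\int_\R\frac{|f(t)-f(\tau)|^2}{|t-\tau|^{1+\alpha}}\dd\tau\dd t,\qquad
\|f\|_J^2=\int_J\int_J\frac{|f(t)-f(\tau)|^2}{|t-\tau|^{1+\alpha}}\dd\tau\dd t+\frac1{|J|^{\alpha}}\int_J|f|^2\dd t .
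\]

\begin{lemma}\label{sob}
\begin{itemize}
\item[\rm(a)] $C_c^\infty(J)$ is dense in $H^{\alpha/2}(J)$, and $[f\one_J]\le C\|f\|_J$.
\item[\rm(b)] If $\varphi\in C_c^\infty(\R)$, $f\in H^{\alpha/2}(\R)\cap L^\infty(\R)$, and $\nu$ is a finite nonnegative measure with compact support, then
\[
|\langle\pa f,\varphi\rangle|\le C[f][\varphi],\qquad
\Big|\int\varphi\dd\nu\Big|\le C[\varphi]\Big(\iint|t-\tau|^{\alpha-1}\dd\nu(t)\dd\nu(\tau)\Big)^{1/2}.
\]
\end{itemize}
\end{lemma}

Since $\frac\alpha2<\frac12$, part (a) follows from \cite[Chapter 1, Theorems 11.1 and 11.4]{LM} and scaling. Part (b) follows from Plancherel's theorem. Indeed, $\pa$ has the symbol $(i\xi)^\alpha$, and the last double integral equals $c\int|\xi|^{-\alpha}|\hat\nu|^2\dd\xi$ by \cite[Lemma 12.12]{Ma}.

We turn to estimates in space. Hardy's inequality, applied to a cut-off of $w\in H^1(\R^3)$, gives
\begin{equation}\label{hardy}
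\int\frac{|w|^2}{|x|^2}\dd x\le C\int\frac{|w|^2+|\nabla w|^2}{\jx^2}\dd x .
\end{equation}
For $0<b<3$ and $1<q<\infty$, the function $\jx^{-b}$ is a Muckenhoupt $A_q$ weight; see \cite[Section 2]{FL}. By dilation, the Riesz transforms are therefore bounded on $L^q((\rho^2+|x|^2)^{-b/2}\dd x)$ uniformly in $\rho>0$. We also need an endpoint estimate for the pressure.

\begin{lemma}\label{press}
Let $v\in H^1(\R^3)\cap\Ld$ and $q=\sum\Rz_i\Rz_j(v_iv_j)$. Then
\[
\int_{B_{1/2}}|\nabla q|\dd x\le C\|v\|_{L^2(B_1)}\|\nabla v\|_{L^2(B_1)}+C\int\frac{|v|^2}{\jx^4}\dd x .
\]
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{3/4}$. The function $v\cdot\nabla\chi$ has mean zero. By Bogovski\u{\i}'s theorem \cite[Theorem III.3.1]{Ga}, it is the divergence of some $w_0\in H_0^1(B_1\setminus\overline{B}_{3/4})$ with $\|w_0\|_{H^1}\le C\|v\|_{L^2(B_1)}$. The field $w=\chi v-w_0$ is divergence free and equals $v$ on $B_{3/4}$. Moreover $\|w\|_2\le C\|v\|_{L^2(B_1)}$ and $\|\nabla w\|_2\le C\|v\|_{H^1(B_1)}$.

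Let $q_1=\sum\Rz_i\Rz_j(w_iw_j)$, so that $\partial_kq_1=\sum_j\Rz_k\Rz_j(w\cdot\nabla w_j)$. By the div-curl lemma \cite{CLMS}, the norm of $w\cdot\nabla w_j$ in the real Hardy space is at most $C\|w\|_2\|\nabla w\|_2$. The Riesz transforms are bounded on that space, hence $\|\nabla q_1\|_1\le C\|w\|_2\|\nabla w\|_2$. Finally, $v\otimes v-w\otimes w$ vanishes in $B_{3/4}$, so $|\nabla(q-q_1)|\le C\int(|v|^2+|w|^2)\jx^{-4}\dd x$ in $B_{1/2}$.
\end{proof}

Next we recall Duhamel's formula. Let $\mathbb P$ be the Leray projection. The operator $e^{s\Delta}\mathbb P\dv$ is the convolution with a kernel $\K_s$ such that
\begin{equation}\label{oseen}
|\K_s(x)|\le C(\sqrt s+|x|)^{-4},
\end{equation}
see \cite[Chapter 11]{LR}. Let $\eta_s$ be the one-sided stable probability density on $(0,\infty)$, whose Laplace transform is $e^{-s\zeta^\alpha}$. It satisfies $\eta_s(t)\le Cs\,t^{-1-\alpha}$ (see \cite[XIII.6 and XVII.6]{Fe}), and comparison of Laplace transforms gives $\int_0^\infty\eta_s(t)\dd s=g_\alpha(t)$. Splitting the integral at $s=t^\alpha$, we find
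\begin{equation}\label{eta}
\int_0^\infty\eta_s(t)s^{-b}\dd s\le Ct^{\alpha(1-b)-1}\qquad(0\le b\le1).
\end{equation}
We put $\Y(t)=\int_0^\infty\eta_s(t)e^{s\Delta}\dd s$.

\begin{lemma}\label{duh}
Let $f\in L^1(0,T;L^2)$ be a tensor field, and let $u\in L^\infty(-\infty,T;\Ld)$ equal $u_0$ for $t\le0$. Then $\pa u-\Delta u+\mathbb P\dv f=0$ in $(0,T)\times\R^3$ if and only if
\begin{equation}\label{duh1}
u(t)=\int_0^t\Y(t-\tau)\big(g_{1-\alpha}(\tau)u_0-\mathbb P\dv f(\tau)\big)\dd\tau\qquad\text{for a.e. }t\in(0,T).
\end{equation}
\end{lemma}

\begin{proof}
Let $F=g_{1-\alpha}u_0-\mathbb P\dv f$. By \eqref{split}, the equation is equivalent to $u-g_\alpha*\Delta u=g_\alpha*F$ in $L^1(0,T;H^{-2})$. This means that $\hat u+|\xi|^2g_\alpha*\hat u=g_\alpha*\hat F$ for a.e. $\xi$. The unique integrable solution of this Volterra equation is $k_\xi*\hat F$, where $k_\xi=\int_0^\infty\eta_se^{-s|\xi|^2}\dd s$, because $k_\xi$ has the Laplace transform $(\zeta^\alpha+|\xi|^2)^{-1}$.
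\end{proof}

The last auxiliary result is a standard density lemma.

\begin{lemma}\label{dens}
If $0\le f\in L^1(\R\times\R^3)$, then $r^{-\sigma}\int_{Q_r(z)}f\to0$ as $r\to0$ for $\mathcal P^\sigma$-a.e. $z$. If $0\le f\in L^1(\R^3)$, then $r^{-1}\int_{B_r(x)}f\to0$ for $\mathcal H^1$-a.e. $x$.
\end{lemma}

\begin{proof}
We have $|Q_r|=o(r^\sigma)$ and $|B_r|=o(r)$. So the set where the upper limit exceeds $\eps$ does not change when $f$ is replaced by $f\one_{\{f>n\}}$. By Vitali's covering lemma, its measure is at most $C\eps^{-1}\int_{\{f>n\}}f$, which tends to zero as $n\to\infty$.
\end{proof}

\subsection{Existence and the global energy bound}

For a suitable weak solution, \eqref{LEI} says that
\begin{equation}\label{mu}
\mu:=\Delta|u|^2-\dv\big((|u|^2+2p)u\big)-\pa|u|^2\ \ge\ \D u+2|\nabla u|^2
\end{equation}
is a nonnegative Radon measure on $(0,\infty)\times\R^3$. By interpolation, $u\in L^3\cap L^{10/3}$ and $p\in L^{3/2}$ on every strip $(0,T)\times\R^3$. Using cut-offs $\chi(x/R)$ and letting $R\to\infty$, we may therefore integrate \eqref{mu} in $x$ against any smooth $\psi\ge0$ which is bounded together with its first two derivatives.

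The choice $\psi=1$ and Lemma \ref{comp}, with $a=0$ and $m=E_0$, give
\begin{equation}\label{global}
\esup_{t\in\R}\|u(t)\|_2^2\le E_0,\qquad \int_{(0,t)\times\R^3}g_\alpha(t-\tau)\dd\mu(\tau,x)\le E_0\quad\text{for every }t>0 .
\end{equation}
In particular $\mu((0,T)\times\R^3)\le CE_0T^{1-\alpha}$.

\begin{lemma}\label{exist}
For every $u_0\in\Ld$ there is a suitable weak solution of \eqref{NS}.
\end{lemma}

\begin{proof}
We use Leray's regularization, and may assume $u_0\ne0$. Let $\varrho_n$ be standard mollifiers in $x$. For $w\in\Ld$ put
\[
\vartheta(w)=\min\Big\{1,\frac{\|u_0\|_2}{\|w\|_2}\Big\},\qquad b_n(w)=\vartheta(w)^2\varrho_n*w,\qquad f_n(w)=b_n(w)\otimes w,
\]
with the convention $\dv(b\otimes w)=(b\cdot\nabla)w$. Since $w\mapsto\vartheta(w)w$ is the projection on a ball, $f_n:\Ld\to L^2$ is bounded and Lipschitz. By \eqref{eta}, the operators $\Y(t)\mathbb P\dv$ and $\nabla\Y(t)$ have norm at most $Ct^{\frac\alpha2-1}$ on $L^2$, and $\Y(t)$ has norm at most $g_\alpha(t)$. Hence, for $f=f_n(u)$, the right side of \eqref{duh1} is a contraction of $L^\infty(0,T;\Ld)$ in the norm $\esup e^{-\Lambda t}\|u(t)\|_2$, if $\Lambda$ is large. As $T$ is arbitrary, we obtain a global solution $u_n$.

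The term of \eqref{duh1} containing $u_0$ has a gradient of norm at most $Ct^{-\alpha/2}\|u_0\|_2$ in $L^2$. The gradient of the other term lies in $L^2(0,T;L^2)$ by Plancherel's theorem and Young's inequality, since $\|k_\xi\|_{L^1(0,\infty)}=|\xi|^{-2}$. Thus $u_n\in L^2(0,T;H^1)$ and $\pa u_n\in L^2(0,T;H^{-1})$.

Mollification in time commutes with $\pa$. We apply \eqref{chain} to the mollified field and remove the mollification, using Fatou's lemma for $\D$. This gives $\pa|u_n|^2+\D u_n\le2u_n\cdot\pa u_n$, the product being defined by the duality of $H^1$ and $H^{-1}$. With $p_n=\sum\Rz_i\Rz_jf_n(u_n)_{ij}$, the equation then yields
\begin{equation}\label{LEIn}
\pa|u_n|^2+\D u_n+2|\nabla u_n|^2\le\Delta|u_n|^2-\dv\big(|u_n|^2b_n(u_n)+2p_nu_n\big).
\end{equation}
As for \eqref{global}, we deduce that $\|u_n(t)\|_2^2\le E_0$ and $\int_0^T\!\int(\D u_n+2|\nabla u_n|^2)\le CE_0T^{1-\alpha}$. In particular $\vartheta(u_n)=1$.

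So $u_n$ is bounded in $H^{\alpha/2}(0,T;L^2)\cap L^2(0,T;H^1)$ and in $L^{10/3}((0,T)\times\R^3)$. By Rellich's theorem, a subsequence converges to some $u$ almost everywhere and in $L^3_{\rm loc}([0,\infty)\times\R^3)$. Then $b_n(u_n)\to u$ in $L^3_{\rm loc}$, and $p_n\rightharpoonup\sum\Rz_i\Rz_j(u_iu_j)$ in $L^{5/3}((0,T)\times\R^3)$. We can now pass to the limit in the equation and in \eqref{LEIn}, using Fatou's lemma for $\D u_n$ and weak lower semicontinuity for $|\nabla u_n|^2$.
\end{proof}

\subsection{Caccioppoli inequality}

From now on $u$ is a suitable weak solution. If $r^{2/\alpha}<t_0$, we may pass to $ru(t_0+r^{2/\alpha}t,x_0+rx)$. This preserves $\Phi$ and reduces matters to $z_0=0$ and $r=1$, with an initial time less than $-1$. We use this normalization in the present subsection. For $t>a$ we write
\[
\D_au(t,x):=c_\alpha\int_a^t\frac{|u(t,x)-u(\tau,x)|^2}{(t-\tau)^{1+\alpha}}\dd\tau\le\D u(t,x).
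\]

\begin{lemma}\label{cacc}
There are absolute constants $K,\delta>0$ with the following property. Let $-1\le a<0$, $0<\rho\le1$, and
\[
d(x)=(\rho^2+|x|^2)^{1/2},\qquad\psi=\frac1{d\,\jx},\qquad y(t)=\one_{\{t>a\}}\int|u|^2\psi\dd x .
\]
Then there is a bounded function $F_0\ge0$, with $F_0\le Ky$ on $\{y\le\delta\}$, such that
\begin{equation}\label{cacc1}
\pa y+\int\big(|\nabla u|^2+\D_au\big)\psi\dd x\le F_0+K\int\frac{|\T_au|^2}{\jx^2}\dd x\qquad\text{in }(a,0).
\end{equation}
\end{lemma}

\begin{proof}
Since $|u(t)-u(\tau)|^2-|u(\tau)|^2\ge-2u(t)\cdot u(\tau)$, it follows from \eqref{split} that for $t>a$
\[
\pa|u|^2+\D u\ge\pa\big(|u|^2\one_{\{t>a\}}\big)+\D_au-2u\cdot\T_au .
\]
Put $G=\int|\nabla u|^2\psi\dd x$. Integrating \eqref{LEI} against $\psi$, we obtain
\begin{equation}\label{cacc2}
\begin{split}
\pa y+2G+\int\D_au\,\psi\dd x&\le\int|u|^2\Delta\psi\dd x+2\int u\cdot\T_au\,\psi\dd x+\int(|u|^2+2p)u\cdot\nabla\psi\dd x\\
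&=:I+II+III .
\end{split}
\end{equation}
Both $d^{-1}$ and $\jx^{-1}$ are superharmonic. Hence $\Delta\psi\le2|x|^2d^{-3}\jx^{-3}\le2\psi$, and $I\le2y$. By \eqref{hardy} and $\jx^{-2}\le\psi\le|x|^{-1}\jx^{-1}$,
\[
II\le\frac12(G+y)+C\int\frac{|\T_au|^2}{\jx^2}\dd x .
\]
We claim that
\begin{equation}\label{III}
|III|\le C\min\big\{\rho^{-2}y^{3/4}(G+y)^{3/4},\ y^{1/2}(G+y)\big\}.
\end{equation}
Granting this, \eqref{cacc1} holds with $F_0=(\frac52y+|III|-\frac12G)_+$. Indeed, the first bound in \eqref{III} gives $F_0\le C(\rho)(y+y^3)$, and $y$ is bounded. The second gives $F_0\le3y$ on $\{y\le\delta\}$ if $\delta$ is small.

To prove \eqref{III}, note that $|\nabla\psi|\le2d^{-2}\jx^{-1}$. Let $\tilde u=u/\jx$. The weighted bound for the Riesz transforms and the Gagliardo--Nirenberg inequality give
\begin{equation}\label{far}
\int\frac{(|u|^2+|p|)|u|}{\jx^3}\dd x\le C\|\tilde u\|_4\|\tilde u\|_{8/3}^2\le C\|\tilde u\|_2^{3/2}\|\nabla\tilde u\|_2^{3/2}\le Cy^{3/4}(G+y)^{3/4}.
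\end{equation}
As $d\ge\rho\jx$, the first bound follows. Outside $B_1$ we have $d^{-2}\le2\jx^{-2}$, so \eqref{far} also gives the second bound for that part of $III$.

It remains to treat $B_1$. Let $w=\chi u$, where $\chi\in C_c^\infty(B_3)$ equals $1$ on $B_2$. Put $X_s=\int|w|^2d^{-s}\dd x$ and $G'=\int|\nabla w|^2d^{-1}\dd x$. Then $X_1\le Cy$ and $G'\le C(G+y)$. From $\dv(xd^{-s})\ge(3-s)d^{-s}$ we get
\[
X_s\le\frac2{3-s}\int|w||\nabla w|d^{1-s}\dd x\qquad(0<s<3).
\]
Thus $X_2\le2X_1^{1/2}G'^{1/2}$ and $X_{5/3}\le X_1^{1/3}X_2^{2/3}\le CX_1^{2/3}G'^{1/3}$. Apply the Sobolev inequality $\|f\|_{3/2}\le C\|\nabla f\|_1$ to $f=|w|^2d^{-4/3}$, and use the last display with $s=\frac73$. This gives
\begin{equation}\label{cubic}
\Big(\int\frac{|w|^3}{d^2}\dd x\Big)^{2/3}\le C\int\frac{|w||\nabla w|}{d^{4/3}}\dd x\le CX_{5/3}^{1/2}G'^{1/2}\le Cy^{1/3}(G+y)^{2/3}.
\end{equation}
Let $p_1=\sum\Rz_i\Rz_j(w_iw_j)$. Then $\int|p_1|^{3/2}d^{-2}\le C\int|w|^3d^{-2}$, and in $B_1$ we have $|p-p_1|\le C\int_{|x|>2}|u|^2|x|^{-3}\le Cy$. Therefore
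\[
\int_{B_1}\frac{(|u|^2+|p|)|u|}{d^2}\dd x\le C\int_{B_1}\frac{|u|^3+|p|^{3/2}}{d^2}\dd x\le Cy^{1/2}(G+y).
\]
This proves \eqref{III} and the lemma.
\end{proof}

\section{Local boundedness}\label{s3}

The goal of this section is Theorem \ref{T1}. We show that $\Phi$, once small, decays at a geometric rate, and then conclude by Duhamel's formula. For $r^{2/\alpha}<t_0$ define the scale-invariant dissipation
\[
\E(z_0,r):=r^{2-\frac2\alpha}\int_{I_r(t_0)}\int\big(|\nabla u|^2+\D_{t_0-r^{2/\alpha}}u\big)\phi_r(x-x_0)\dd x\dd t .
\]
The first lemma does not use the equation.

\begin{lemma}\label{decay}
There is $\theta=\theta(\alpha)\in(0,1)$, with $\theta^{2/\alpha}\le\frac1{16}$, such that for $r^{2/\alpha}<t_0$
\[
\Phi(z_0,\theta r)\le\frac12\Phi(z_0,r)+C\E(z_0,r).
\]
\end{lemma}

\begin{proof}
Let $z_0=0$, $r=1$, $0<\theta<1$, and drop the center from the notation. We have $\phi_\theta\le\theta^{-1}\phi_1$, and $\omega_\theta=\theta^2\omega_1$ on $(1,\infty)$. So the times $t<-1$ contribute at most $\theta\Phi(1)$ to $\Phi(\theta)$. For $t\in(-1,0)$ we use $\phi_\theta\le\theta|x|^{-2}$ and \eqref{hardy} to get
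\begin{align*}
W(t;\theta)&\le C\theta\Big(W(t;1)+\int|\nabla u(t)|^2\phi_1\dd x\Big)\\
&\le C\theta\Big(\Phi(1)+\int_{-1}^0\int|u(t)-u(\tau)|^2\phi_1\dd x\dd\tau+\int|\nabla u(t)|^2\phi_1\dd x\Big).
\end{align*}
Multiply by $\omega_\theta(-t)$ and integrate over $(-1,0)$. Since $\int\omega_\theta\le C$ and $\omega_\theta\le\theta^{-2/\alpha}$, we find $\Phi(\theta)\le C\theta\Phi(1)+C\theta^{1-2/\alpha}\E(1)$. It remains to fix $\theta$ small.
\end{proof}

\begin{lemma}\label{dini}
There are $\eps_1>0$ and $C_1>1$ such that, if $r^{2/\alpha}<t_0$ and $\Phi(z_0,r)\le\eps_1$, then
\[
\esup_{t\in I_{\theta r}(t_0)}W(t;x_0,r)+\sum_{k=0}^\infty\Phi(z_0,\theta^kr)\le C_1\Phi(z_0,r).
\]
\end{lemma}

\begin{proof}
Again let $z_0=0$ and $r=1$. If $a\in\{-1,-\frac14\}$ and $\tau<a<\frac a2<t<0$, then $t-\tau\ge|\tau|/2$. The Cauchy--Schwarz inequality gives, for such $t$,
\begin{equation}\label{tailbd}
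\int\frac{|\T_au(t)|^2}{\jx^2}\dd x\le C\int_{-\infty}^a\frac{W(\tau;1)}{|\tau|^{1+\alpha}}\dd\tau\le C\Phi(1).
\end{equation}

First use Lemma \ref{cacc} with $a=-1$ and $\rho=1$, so that $\psi=\phi_1$. By \eqref{tailbd}, Lemma \ref{locbd}(b) applies with $h=\frac14$ and $\mathcal N+L\le C\Phi(1)$, provided $\eps_1$ is small. It yields
\[
\esup_{-1/4<t<0}W(t;1)+\int_{-1/4}^0\int|\nabla u|^2\phi_1\dd x\dd t\le C\Phi(1).
\]
This is the required bound for $W$. With \eqref{hardy}, it also shows that $\int_{-1/4}^0\int|u|^2|x|^{-2}\dd x\dd t\le C\Phi(1)$.

Next use Lemma \ref{cacc} with $a=-\frac14$ and an arbitrary $\rho\in(0,1]$. Since $\psi\le|x|^{-2}$, we again have $\mathcal N+L\le C\Phi(1)$, uniformly in $\rho$. Apply Lemma \ref{locbd}(b) with $h=\frac1{16}$, after decreasing $\eps_1$, and let $\rho\to0$. We obtain
\begin{equation}\label{green}
\int_{-1/16}^0|t|^{\alpha-1}\int\frac{|\nabla u|^2+\D_{-1/4}u}{|x|\,\jx}\dd x\dd t\le C\Phi(1).
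\end{equation}
For $k\ge1$ we have $\phi_{\theta^k}\le|x|^{-1}\jx^{-1}$ and $I_{\theta^k}\subset(-\frac1{16},0)$. Since $\alpha<1$, the sum of $\theta^{k(2-2/\alpha)}$ over all $k$ with $\theta^{2k/\alpha}>|t|$ is at most $C|t|^{\alpha-1}$. So \eqref{green} implies $\sum_{k\ge1}\E(\theta^k)\le C\Phi(1)$. Comparing the weights, we also have $\Phi(\theta)\le C\Phi(1)$. Summing Lemma \ref{decay} over the radii $\theta^k$, $k\ge1$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\eps_0=\eps_1/C_1$. In this proof, constants may depend on $u$, $z_0$, $r$ and on the exponent $\lambda$ below. We say that $(M_\lambda)$ holds if there are a neighborhood $J\times B$ of $z_0$ and a constant $M$ such that, for a.e. $t\in J$,
\begin{equation}\label{morrey}
\int_{B\cap B_\rho(x)}|u(t)|^2\le M\rho^\lambda\qquad\text{for all }x\in\R^3,\ \rho>0 .
\end{equation}
Here $J\Subset(0,\infty)$ is an open interval and $B$ is a ball. Clearly $(M_\lambda)$ implies $(M_{\lambda'})$ for $0<\lambda'<\lambda$.

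\emph{Step 1. $(M_\lambda)$ holds for some $\lambda>1$.} Since $|u|^2\in L^\infty(\R;L^1)$, the function $\Phi(\cdot,r)$ is continuous. So the hypothesis holds at every point $z=(t,x)$ of a neighborhood $J\times B$ of $z_0$. For such $z$, Lemma \ref{dini} gives $\Phi(z,\theta^jr)\le\eps_1$ for all $j$, and we may apply the lemma at each of these radii. Thus $s_j=\sum_{k\ge j}\Phi(z,\theta^kr)$ satisfies $s_j\le C_1(s_j-s_{j+1})$, whence $s_j\le(1-C_1^{-1})^j\eps_1$. Define $\lambda>1$ by $\theta^{\lambda-1}=1-C_1^{-1}$. As $\phi_\rho\ge\frac1{2\rho}$ on $B_\rho$, the bound for $W$ in Lemma \ref{dini} gives
\[
\esup_{\tau\in I_{\theta^{j+1}r}(t)}\int_{B_{\theta^jr}(x)}|u(\tau)|^2\le C\theta^{j\lambda}\qquad(j\ge0).
\]
Letting $z$ run through the rational points of $J\times B$, we obtain \eqref{morrey}.

\emph{Step 2. Localization of Duhamel's formula.} Assume \eqref{morrey} with $1<\lambda<3$, and let $J'\times B'\Subset J\times B$ be a smaller neighborhood of $z_0$. Lemma \ref{duh} applies with $f=u\otimes u\in L^{4/3}(0,T;L^2)$. Three parts of \eqref{duh1} are bounded in $J'\times B'$.
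\begin{itemize}
\item By \eqref{eta} with $b=\frac34$, we have $\|\Y(t)u_0\|_\infty\le Ct^{\frac\alpha4-1}$. So the datum contributes at most $Ct^{-3\alpha/4}$.
\item By \eqref{oseen}, $\|\K_s\|_{3/2}\le C/s$. By \eqref{eta} with $b=1$, the times $\tau<\inf J$ contribute at most $C\int_0^{\inf J}(t-\tau)^{-1}\|u(\tau)\|_6^2\dd\tau\le C$.
\item The set $J\times(\R^3\setminus B)$ contributes at most $CE_0\int_0^\infty\big(\sqrt s+\operatorname{dist}(B',\partial B)\big)^{-4}\dd s\le C$.
\end{itemize}
The remaining part is $-v$, where
\[
v(t)=\int_0^\infty\K_s*f_s(t)\dd s,\qquad f_s(t)=\int_0^t\eta_s(t-\tau)\big(\one_{J\times B}\,u\otimes u\big)(\tau)\dd\tau .
\]
As $\eta_s$ is a probability density, $\int_{B_\rho(x)}|f_s(t)|\le\min\{M\rho^\lambda,E_0\}$ for all balls. By \eqref{oseen} and a decomposition into dyadic annuli,
\begin{equation}\label{Ks}
\|\K_s*f_s(t)\|_\infty\le C\min\big\{s^{\frac{\lambda-4}2},s^{-2}\big\},\qquad
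\|\K_s*f_s(t)\|_{L^1(B_\rho(x))}\le Cs^{-\frac12}\rho^\lambda .
\end{equation}

\emph{Step 3. Iteration.} If $\lambda>2$, the first bound in \eqref{Ks} is integrable in $s$, and $u$ is bounded in $J'\times B'$. If $1<\lambda<2$, then \eqref{Ks} gives
\[
\|v(t)\|_{L^2(B_\rho(x))}\le C\int_0^{\rho^2}s^{\frac{\lambda-5}4}\rho^{\frac\lambda2}\dd s+C\int_{\rho^2}^\infty s^{\frac{\lambda-4}2}\rho^{\frac32}\dd s\le C\rho^{\lambda-\frac12},
\]
so that $(M_{2\lambda-1})$ holds. By Step 1 we may start from an irrational $\lambda\in(1,2)$. Each application doubles $\lambda-1$, so after finitely many steps we reach an exponent in $(2,3)$. Hence $z_0$ is regular.
\end{proof}

\section{Partial regularity}\label{s4}

In this section we prove Theorem \ref{T2}. The weight in $\Phi$ decays only like $|x|^{-2}$, whereas the covering argument below controls spatial averages, which correspond to $|x|^{-3}$. The gap is closed by an energy estimate on cylinders of arbitrary eccentricity.

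Fix $z_0$ and omit it from the notation. For $r^{2/\alpha}<t_0$ and $R>0$, put
\begin{align*}
A(r,R)&:=\frac{r^2}{R^3}\bigg(\esup_{t\in I_r}\int_{B_R}|u|^2\dd x+\sup_{t\in I_r\cup\{t_0\}}\int_{(t_0-r^{2/\alpha},t)\times B_R}g_\alpha(t-\tau)\dd\mu(\tau,x)\bigg),\\
N(r,R)&:=\frac{r^2}{R^3}\int_{-\infty}^{t_0}\omega_r(t_0-t)\int_{B_R}|u|^2\dd x\dd t .
\end{align*}
Thus $N$ consists of the time average of the local energy and of its tail \eqref{tail}. By \eqref{global},
\begin{equation}\label{Atriv}
A(r,R)\le2E_0\,r^2R^{-3}.
\end{equation}

\begin{lemma}\label{flux}
Let $0<r\le R$ and $r^{2/\alpha}<t_0$. Let $M>0$ satisfy $N:=N(r,R)\le M$ and $A(r,R')\le M$ for all $R'\ge R$. Then
\[
A\Big(\frac r2,\frac R4\Big)\le C_2\Big(N^{\frac\alpha4}M^{1-\frac\alpha4}+M^{\frac54}\Big),
\]
where $C_2$ depends only on $\alpha$.
\end{lemma}

\begin{proof}
\emph{Step 1. Rescaling.} Let $\kappa=r/R\le1$ and
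\[
v(t,x)=r\,u(t_0+r^{2/\alpha}t,x_0+Rx),\qquad\Theta=|v|^2+2\sum\Rz_i\Rz_j(v_iv_j).
\]
We keep the letter $\mu$ for the image of $r^{4-2/\alpha}R^{-3}\mu$ in the new variables. Then \eqref{mu} becomes
\begin{equation}\label{f1}
\pa|v|^2+\mu=\dv\big(\kappa^2\nabla|v|^2-\kappa\Theta v\big),\qquad\mu\ge\D v+2\kappa^2|\nabla v|^2 .
\end{equation}
Moreover $N=\int_{-\infty}^0\omega_1(-t)\int_{B_1}|v|^2\dd x\dd t$, and the hypothesis on $A$ gives
\begin{equation}\label{f2}
\esup_{-1<t<0}\int_{B_\rho}|v|^2\dd x\le M\rho^3\quad(\rho\ge1),\qquad
\int_{(-1,t)\times B_1}g_\alpha(t-\tau)\dd\mu\le M\quad(-1<t\le0).
\end{equation}
Let $J=(a,b)\subset(-\frac12,0)$. Taking $t=b$ in \eqref{f2} and using \eqref{f1}, we get
\begin{equation}\label{f3}
\mu(J\times B_1)+\int_J\int_J\frac{\|v(t)-v(\tau)\|_{L^2(B_1)}^2}{|t-\tau|^{1+\alpha}}\dd\tau\dd t+\kappa^2\int_J\int_{B_1}|\nabla v|^2\dd x\dd t\le CM|J|^{1-\alpha}.
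\end{equation}
By \eqref{f2} we also have $\int|v|^2\jx^{-4}\dd x\le CM$ for a.e. $t\in J$. So Lemma \ref{press} and \eqref{f3} yield
\begin{equation}\label{f4}
\kappa\int_J\int_{B_{1/2}}|\nabla\Theta|\dd x\dd t\le C(M|J|)^{\frac12}\big(M|J|^{1-\alpha}\big)^{\frac12}+CM|J|\le CM|J|^{1-\frac\alpha2}.
\end{equation}
Since $\int_J\int_{B_1}|v|^2\le\min\{N,M|J|\}\le N^{\frac\alpha2}(M|J|)^{1-\frac\alpha2}$, we obtain in the same way
\begin{equation}\label{f5}
\kappa^2\int_J\int_{B_1}|v||\nabla v|\dd x\dd t\le CN^{\frac\alpha4}M^{1-\frac\alpha4}|J|^{1-\frac{3\alpha}4}.
\end{equation}

\emph{Step 2. The flux through a sphere.} For $s\in(\frac14,\frac12)$, let $n$ be the outer normal of $\partial B_s$ and put
\begin{gather*}
Y_s(t)=\int_{B_s}|v|^2\dd x,\qquad Z_s(t)=\|v(t)\|_{L^2(\partial B_s)},\qquad\mu_s=\mu(\,\cdot\times B_s),\\
\Pi_s(t)=\int_{\partial B_s}\big(\kappa^2\nabla|v|^2-\kappa\Theta v\big)\cdot n .
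\end{gather*}
The function $(s,t)\mapsto\Pi_s(t)$ is integrable on $(\frac14,\frac12)\times(-1,0)$. Test \eqref{f1} with $\varphi(t)\int_{|x|}^\infty\beta(s)\dd s$, where $\beta\in C_c^\infty(\frac14,\frac12)$ is arbitrary and $\varphi$ runs through a countable dense subset of $C_c^\infty(-1,0)$. This shows that, for a.e. $s$,
\begin{equation}\label{f6}
\pa Y_s+\mu_s=\Pi_s\qquad\text{in }(-1,0).
\end{equation}
As $\int_{\partial B_s}v\cdot n=0$, we may subtract from $\Theta$ its mean over the sphere. The Sobolev--Poincar\'e inequality on a two-dimensional sphere bounds the $L^2$ norm of the difference by the $L^1$ norm of the gradient. Hence, for a.e. $(s,t)$,
\begin{equation}\label{f7}
|\Pi_s|\le2\kappa^2\int_{\partial B_s}|v||\nabla v|+CZ_s\,\kappa\int_{\partial B_s}|\nabla\Theta| .
\end{equation}
Finally $|Z_s(t)-Z_s(\tau)|\le\|v(t)-v(\tau)\|_{L^2(\partial B_s)}$, so \eqref{f2} and \eqref{f3} give
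\begin{equation}\label{f8}
\int_{1/4}^{1/2}\|Z_s\|_J^2\dd s\le CM|J|^{1-\alpha}.
\end{equation}

\emph{Step 3. A dual bound.} We claim that, for a.e. $s$,
\begin{equation}\label{f9}
\Big|\int_J\Pi_s\varphi\dd t\Big|\le CM|J|^{\frac{1-\alpha}2}\|\varphi\|_J\qquad\text{for all }\varphi\in H^{\alpha/2}(J)\cap L^\infty(J).
\end{equation}
Let first $\varphi\in C_c^\infty(J)$, so that $[\varphi]\le C\|\varphi\|_J$ by Lemma \ref{sob}(a). By \eqref{f6} and \eqref{split},
\[
\int_J\Pi_s\varphi\dd t=\big\langle\pa(Y_s\one_J),\varphi\big\rangle-\int_J(\T_aY_s)\varphi\dd t+\int_J\varphi\dd\mu_s=:I-II+III .
\]
For a.e. $t,\tau\in J$ we have $|Y_s(t)-Y_s(\tau)|\le2M^{1/2}\|v(t)-v(\tau)\|_{L^2(B_1)}$. Thus $\|Y_s\|_J^2\le CM^2|J|^{1-\alpha}$ by \eqref{f3}, and Lemma \ref{sob} bounds $I$ as required.

In $\T_aY_s(t)$, the times $\tau\in(-1,a)$ contribute at most $CM(t-a)^{-\alpha}$. The times $\tau<-1$ are controlled by the tail and contribute at most $CN\le CM$. Since $\varphi$ vanishes on $(-\infty,a)$, we have $\int_J\varphi^2(t-a)^{-\alpha}\dd t\le[\varphi]^2$. Therefore
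\[
|II|\le CM\int_J\frac{|\varphi|}{(t-a)^\alpha}\dd t\le CM|J|^{\frac{1-\alpha}2}[\varphi].
\]

The second bound in \eqref{f2} holds for every $t$. So $\mu_s$ has no atoms in $J$, and
\[
\int_J\int_J|t-\tau|^{\alpha-1}\dd\mu_s(\tau)\dd\mu_s(t)=2\int_J\int_{(a,t)}(t-\tau)^{\alpha-1}\dd\mu_s(\tau)\dd\mu_s(t)\le CM\mu_s(J)\le CM^2|J|^{1-\alpha}.
\]
Lemma \ref{sob}(b) now bounds $III$. This proves \eqref{f9} for test functions.

For general $\varphi$, choose $\varphi_k\in C_c^\infty(J)$ converging to $\varphi$ in $H^{\alpha/2}(J)$ and almost everywhere. Let $\chi$ be a smooth bounded $1$-Lipschitz function with $\chi(\xi)=\xi$ for $|\xi|\le\|\varphi\|_\infty$. Then $\chi(\varphi_k)\in C_c^\infty(J)$ and $\|\chi(\varphi_k)\|_J\le\|\varphi_k\|_J$. Since $\Pi_s\in L^1(J)$, dominated convergence gives \eqref{f9}.

\emph{Step 4. Truncation.} For a level $\ell>0$ put $\varphi_s=\min\{1,Z_s/\ell\}$. Then
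\[
0\le\varphi_s\le1,\qquad\|\varphi_s\|_J\le\ell^{-1}\|Z_s\|_J,\qquad(1-\varphi_s)Z_s\le\ell .
\]
Write $\Pi_s=\varphi_s\Pi_s+(1-\varphi_s)\Pi_s$. We estimate the first part by \eqref{f9} and \eqref{f8}, and the second by \eqref{f7}, \eqref{f4} and \eqref{f5}. For $F=\int_{1/4}^{1/2}\Pi_s\dd s$ this gives
\[
\int_JF\dd t\le C\ell^{-1}M^{\frac32}|J|^{1-\alpha}+C\ell M|J|^{1-\frac\alpha2}+CN^{\frac\alpha4}M^{1-\frac\alpha4}|J|^{1-\frac{3\alpha}4}.
\]
The choice $\ell=M^{1/4}|J|^{-\alpha/4}$ leads to
\[
\int_JF\dd t\le C\Big(M^{\frac54}+N^{\frac\alpha4}M^{1-\frac\alpha4}\Big)|J|^{1-\frac{3\alpha}4}\qquad\text{for all intervals }J\subset\big(-\tfrac12,0\big).
\]
By \eqref{f6}, $y=\int_{1/4}^{1/2}Y_s\dd s$ and $\nu=\int_{1/4}^{1/2}\mu_s\dd s$ satisfy $\pa y+\nu=F$. We apply Lemma \ref{locbd}(a) with $h=\frac14$, noting that $\mathcal N\le N\le N^{\alpha/4}M^{1-\alpha/4}$. Since $y\ge\frac14\int_{B_{1/4}}|v|^2$, $\nu\ge\frac14\mu(\,\cdot\times B_{1/4})$ and $I_{1/2}(0)\subset(-\frac14,0)$, the lemma follows.
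\end{proof}

Iteration of Lemma \ref{flux} gives a regularity criterion in terms of the maximal function
\[
\Psi(z_0,r):=\sup_{R\ge r}\frac{r^2}{R^3}\fint_{I_r(t_0)}\int_{B_R(x_0)}|u|^2\dd x\dd t,
\]
which is defined for all $r>0$ and is at most $E_0/r$.

\begin{lemma}\label{crit}
There is $\eps_2=\eps_2(\alpha)>0$ such that every $z_0\in(0,\infty)\times\R^3$ with $\limsup_{r\to0}\Psi(z_0,r)<\eps_2$ is a regular point.
\end{lemma}

\begin{proof}
We use the elementary bounds
\begin{equation}\label{dyadic}
\omega_r(t_0-t)\le C\sum_{k\ge0}4^{-k}\frac{\one_{I_{2^kr}}(t)}{|I_{2^kr}|}\quad(t<t_0),\qquad
\phi_r(x-x_0)\le\frac Cr\sum_{j\ge0}4^{-j}\one_{B_{2^jr}}(x).
\end{equation}
Enlarging $B_R$ to $B_{2^kR}$ in the $k$-th term, we find $N(r,R)\le C\sum_{k\ge0}2^{-k}\Psi(z_0,2^kr)$ for $R\ge r$. The function $\Psi(z_0,\cdot)$ is bounded on $(0,\infty)$. Hence there is $r_0\in(0,1)$, with $r_0^{2/\alpha}<t_0$, such that
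\begin{equation}\label{Nsmall}
N(r,R)\le C_3\eps_2\qquad\text{for }r\le r_0,\ R\ge r,
\end{equation}
where $C_3=C_3(\alpha)$. Let $M=M(\alpha)>0$ satisfy $C_2M^{1/4}\le\frac12$; one more smallness condition on $M$ is imposed at the end. Choose $\eps_2$ so that
\[
C_3\eps_2\le M,\qquad C_2(C_3\eps_2)^{\frac\alpha4}M^{1-\frac\alpha4}\le\frac M2 .
\]
Decreasing $r_0$, we may also assume that $128E_0r_0^2\le M$. We claim that
\begin{equation}\label{claim}
A(r,R)\le M\qquad\text{on }\Sigma:=\big\{(r,R):0<r\le\min\{R,\,r_0,\,r_0\sqrt R\}\big\}.
\end{equation}

For $R\ge\frac14$ this follows from \eqref{Atriv}. Suppose it holds whenever $R\ge4^{-j}$, where $j\ge1$, and let $(r,R)\in\Sigma$ with $4^{-j-1}\le R<4^{-j}$. For every $R'\ge4R$ we have $R'\ge4^{-j}$, $2r\le R'$ and $2r\le r_0\sqrt{4R}\le r_0\min\{1,\sqrt{R'}\}$. Thus $(2r,R')\in\Sigma$ and $A(2r,R')\le M$. Lemma \ref{flux} for the pair $(2r,4R)$, together with \eqref{Nsmall}, gives $A(r,R)\le\frac M2+\frac M2$. This proves \eqref{claim} by induction.

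Now put $a(\rho)=\rho^{-1}\esup_{I_\rho}\int_{B_\rho}|u|^2\dd x$. For $\rho\le r_0^2$ we have $(\rho,\rho)\in\Sigma$, so $a(\rho)\le M$. For larger $\rho$ we have $a(\rho)\le E_0r_0^{-2}$. By \eqref{dyadic},
\[
\Phi(z_0,r)\le C\sum_{j,k\ge0}4^{-j-k}\,2^{\max\{j,k\}}a\big(2^{\max\{j,k\}}r\big)\le C\sum_{m\ge0}2^{-m}a(2^mr).
\]
Hence $\limsup_{r\to0}\Phi(z_0,r)\le C_4M$ with $C_4=C_4(\alpha)$. We require $C_4M<\eps_0$, and Theorem \ref{T1} shows that $z_0$ is regular.
\end{proof}

It remains to show that this criterion holds outside a $\mathcal P^\sigma$-null set. Only the finiteness of the dissipation is needed here.

\begin{lemma}\label{ae}
For $\mathcal P^\sigma$-a.e. $z_0\in(0,\infty)\times\R^3$ we have $\lim_{r\to0}\Psi(z_0,r)=0$.
\end{lemma}

\begin{proof}
\emph{Step 1. Oscillation in time.} Put
\[
O(z_0,r):=\sup_{R\ge r}\frac{r^2}{R^3}\fint_{I_r(t_0)}\fint_{I_r(t_0)}\int_{B_R(x_0)}|u(t,x)-u(\tau,x)|^2\dd x\dd\tau\dd t .
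\]
We claim that $O(z_0,2^{-k})\to0$ for $\mathcal P^\sigma$-a.e. $z_0$. For $k\ge0$ let $r_k=2^{-k}$, $h_k=r_k^{2/\alpha}$, and
\[
f_k(t,x)=h_k^{-1-\alpha}\int_0^{h_k}|u(t,x)-u(t-s,x)|^2\dd s .
\]
Since $\sum_{k:\,h_k>s}h_k^{-1-\alpha}\le Cs^{-1-\alpha}$, we have $\sum_kf_k\le C\D u$. As $r_k^2h_k^{\alpha-1}=r_k^{3-\sigma}$, we also have
\[
O(z_0,r_k)\le2r_k^{3-\sigma}\sup_{R\ge r_k}\frac1{R^3}\int_{I_{r_k}(t_0)}\int_{B_R(x_0)}f_k\dd x\dd t .
\]

Fix $\eps,T>0$ and let $U_k=\{z_0:h_k<t_0<T,\ O(z_0,r_k)>\eps\}$. For $j\ge1$ put $F_{k,j}(x)=\int_{(j-1)h_k}^{(j+1)h_k}f_k(t,x)\dd t$. Suppose that $z_0\in U_k$ and $jh_k<t_0\le(j+1)h_k$. Then the uncentered maximal function of $F_{k,j}$ exceeds $c\,\eps r_k^{\sigma-3}$ on the whole ball $B_{r_k}(x_0)$. By the weak type $(1,1)$ inequality, a $2r_k$-separated set of such points $x_0$ has at most $C\eps^{-1}r_k^{-\sigma}\|F_{k,j}\|_1$ elements. Choosing a maximal such set for each $j$, we cover $U_k$ by $n_k$ sets of parabolic diameter at most $4r_k$, where
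\[
\sum_kn_kr_k^\sigma\le\frac C\eps\sum_k\int_0^{T+1}\!\!\int f_k\dd x\dd t\le\frac C\eps\int_0^{T+1}\!\!\int\D u\dd x\dd t<\infty
\]
by \eqref{global}. So the points lying in infinitely many $U_k$ form a $\mathcal P^\sigma$-null set. The claim follows on letting $\eps\to0$ and $T\to\infty$ along sequences.

\emph{Step 2. Iteration.} Let $r^{2/\alpha}<t_0$ and $0<\gamma<1$. Averaging the inequality $|u(t)|^2\le2|u(\tau)|^2+2|u(t)-u(\tau)|^2$ over $t\in I_{\gamma r}$ and $\tau\in I_r$ gives
\begin{equation}\label{it}
\frac{r^2}{R^3}\fint_{I_{\gamma r}}\int_{B_R}|u|^2\dd x\dd t\le2\Psi(z_0,r)+2\gamma^{-\frac2\alpha}O(z_0,r)\qquad(R\ge r).
\end{equation}
For $\gamma r\le R\le r$, the inequalities of H\"older and Sobolev give
\[
\frac{(\gamma r)^2}{R^3}\int_{B_R}|u|^2\dd x\le C\gamma r\|u\|_{L^6(B_r)}^2\le C\gamma\Big(\frac1r\int_{B_r}|u|^2\dd x+r\int_{B_r}|\nabla u|^2\dd x\Big).
\]
We average this over $I_{\gamma r}$ and use \eqref{it} with $R=r$. The two ranges of $R$ together yield
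\[
\Psi(z_0,\gamma r)\le C\gamma\Psi(z_0,r)+C\gamma^{-\frac2\alpha}\Big(O(z_0,r)+r^{-\sigma}\int_{Q_r(z_0)}|\nabla u|^2\dd x\dd t\Big).
\]
Fix $\gamma=2^{-m}$, $m\in\mathbb N$, with $C\gamma\le\frac12$. By Step 1 and Lemma \ref{dens}, for $\mathcal P^\sigma$-a.e. $z_0$ the last bracket tends to zero along $r=\gamma^k$. For such points $\Psi(z_0,\gamma^k)\to0$. Since $\Psi(z_0,r')\le\gamma^{-3-2/\alpha}\Psi(z_0,r)$ for $\gamma r\le r'\le r$, the lemma follows.
\end{proof}

All the ingredients of the main result are now in place.

\begin{proof}[Proof of Theorem \ref{T2}]
Existence is Lemma \ref{exist}, and (i) follows from Lemmas \ref{crit} and \ref{ae}.

For (ii), fix $t_0>0$ and put
\[
f(x)=\int_0^{t_0}(t_0-t)^{\alpha-1}\big(|\nabla u|^2+\D u\big)(t,x)\dd t .
\]
By \eqref{global}, $f\in L^1(\R^3)$. Since $(t_0-t)^{\alpha-1}\ge r^{2-2/\alpha}$ on $I_r(t_0)$, we have for $r^{2/\alpha}<t_0$
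\[
\E(z_0,r)\le\int f(x)\phi_r(x-x_0)\dd x\le C\sum_{j\ge0}2^{-j}\,\frac1{2^jr}\int_{B_{2^jr}(x_0)}f\dd x .
\]
By Lemma \ref{dens} and dominated convergence, $\E(z_0,r)\to0$ as $r\to0$ for $\mathcal H^1$-a.e. $x_0$. At these points Lemma \ref{decay} gives $\Phi(z_0,\theta^k)\to0$, so they are regular by Theorem \ref{T1}.

For (iii), note that a set of parabolic diameter $r$ projects into a time interval of length $r^{2/\alpha}$, and that $(r^{2/\alpha})^{1-\alpha/2}=r^\sigma$. So the first assertion follows from (i). Finally, \eqref{global} gives $\Phi(z_0,r)\le(1+\frac1\alpha)E_0/r$ for all $z_0$ and $r$. By Theorem \ref{T1}, every point with $t_0^{\alpha/2}>(1+\frac1\alpha)E_0/\eps_0$ is regular. This completes the proof of Theorem \ref{T2}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ACV} M. Allen, L. Caffarelli, A. Vasseur, A parabolic problem with a fractional time derivative, Arch. Ration. Mech. Anal. 221 (2016), 603--630.

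\bibitem{An} B. de Andrade, The Navier--Stokes equations with dual-scale hereditary viscosity: supercritical norm inflation and global well-posedness in critical spaces, arXiv:2607.25009.

\bibitem{BS} P. Bella, M. Sch\"affner, Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations, Comm. Pure Appl. Math. 74 (2021), 453--477.

\bibitem{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations, Comm. Pure Appl. Math. 35 (1982), 771--831.

\bibitem{CF} P. M. de Carvalho-Neto, R. Fehlberg J\'unior, On the fractional version of Leibniz rule, Math. Nachr. 293 (2020), 670--700.

\bibitem{CP} P. M. de Carvalho-Neto, G. Planas, Mild solutions to the time fractional Navier--Stokes equations in $\R^N$, J. Differential Equations 259 (2015), 2948--2980.

\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer, S. Semmes, Compensated compactness and Hardy spaces, J. Math. Pures Appl. 72 (1993), 247--286.

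\bibitem{CDM} M. Colombo, C. De Lellis, A. Massaccesi, The generalized Caffarelli--Kohn--Nirenberg theorem for the hyperdissipative Navier--Stokes system, Comm. Pure Appl. Math. 73 (2020), 609--663.

\bibitem{ES} M. El-Shahed, A. Salem, On the generalized Navier--Stokes equations, Appl. Math. Comput. 156 (2004), 287--293.

\bibitem{DO} Existence of weak solutions for the distributed order time-fractional Navier--Stokes equations, preprint, arXiv:2612.14484.

\bibitem{Fe} W. Feller, An Introduction to Probability Theory and Its Applications, Vol. II, 2nd ed., Wiley, 1971.

\bibitem{FL} P. G. Fern\'andez-Dalgo, P. G. Lemari\'e-Rieusset, Weak solutions for Navier--Stokes equations with initial data in weighted $L^2$ spaces, Arch. Ration. Mech. Anal. 237 (2020), 347--382.

\bibitem{Ga} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems, 2nd ed., Springer, 2011.

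\bibitem{KMT} K. Kang, H. Miura, T.-P. Tsai, Regular sets and an $\eps$-regularity theorem in terms of initial data for the Navier--Stokes equations, Pure Appl. Anal. 3 (2021), 567--594.

\bibitem{KP} N. H. Katz, N. Pavlovi\'c, A cheap Caffarelli--Kohn--Nirenberg inequality for the Navier--Stokes equation with hyper-dissipation, Geom. Funct. Anal. 12 (2002), 355--379.

\bibitem{LR} P. G. Lemari\'e-Rieusset, Recent Developments in the Navier--Stokes Problem, Chapman \& Hall/CRC, 2002.

\bibitem{Le} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, Acta Math. 63 (1934), 193--248.

\bibitem{LL} L. Li, J.-G. Liu, Some compactness criteria for weak solutions of time fractional PDEs, SIAM J. Math. Anal. 50 (2018), 3963--3995.

\bibitem{Li} F. Lin, A new proof of the Caffarelli--Kohn--Nirenberg theorem, Comm. Pure Appl. Math. 51 (1998), 241--257.

\bibitem{LM} J.-L. Lions, E. Magenes, Non-Homogeneous Boundary Value Problems and Applications, Vol. I, Springer, 1972.

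\bibitem{MXZ} L. Ma, Q. Xiong, Z. Zhang, H\"older continuity for fully fractional parabolic equations with space-time nonlocal operators, arXiv preprint, June 2024.

\bibitem{Ma} P. Mattila, Geometry of Sets and Measures in Euclidean Spaces, Cambridge University Press, 1995.

\bibitem{MK} R. Metzler, J. Klafter, The random walk's guide to anomalous diffusion: a fractional dynamics approach, Phys. Rep. 339 (2000), 1--77.

\bibitem{OC} J. C. Oyola Ballesteros, P. M. Carvalho-Neto, A new approach for the unsteady Stokes equations with time fractional derivative in bounded domains, arXiv:2511.13896.

\bibitem{Sc} V. Scheffer, Partial regularity of solutions to the Navier--Stokes equations, Pacific J. Math. 66 (1976), 535--552.

\bibitem{TY} L. Tang, Y. Yu, Partial regularity of suitable weak solutions to the fractional Navier--Stokes equations, Comm. Math. Phys. 334 (2015), 1455--1482.

\bibitem{Va} A. Vasseur, A new proof of partial regularity of solutions to Navier--Stokes equations, NoDEA Nonlinear Differential Equations Appl. 14 (2007), 753--785.

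\bibitem{Wi} K.-O. Widman, H\"older continuity of solutions of elliptic systems, Manuscripta Math. 5 (1971), 299--308.

\bibitem{Za} R. Zacher, A De Giorgi--Nash type theorem for time fractional diffusion equations, Math. Ann. 356 (2013), 99--146.

\bibitem{ZP} Y. Zhou, L. Peng, Weak solutions of the time-fractional Navier--Stokes equations and optimal control, Comput. Math. Appl. 73 (2017), 1016--1027.

\end{thebibliography}
\end{document}
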